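\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Jb}{\overline J}
\newcommand{\tP}{\widetilde P}
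\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IE}{IE}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Intersection cohomology of moduli spaces of Pfaffian sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pfaffian sheaf is a torsion-free sheaf of rank two on a curve, together with a symplectic form. We show that such sheaves extend the moduli spaces of rank two bundles with fixed determinant to a flat family of normal varieties over all integral curves with planar singularities. For this family we prove a Siegel formula and a non-abelian analogue of the support theorem for compactified Jacobians. This expresses the intersection cohomology of moduli spaces of Pfaffian sheaves on a surface through refined stable pair invariants. The result covers K3 surfaces, for which we give a closed formula.
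\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface with $H^1(S,\cO_S)=0$, and let $B\subset|H|$ be a nonempty open subset of a linear system, consisting of integral curves of arithmetic genus $g\ge2$. Let $\cC\to B$ be the universal curve and $\xi$ a line bundle on $\cC$ of degree $d$ on the fibres.

A \emph{Pfaffian sheaf} on a fibre $C$ is a torsion-free sheaf $E$ of rank two with a form $\omega:\wedge^2E\to\xi$ that identifies $E$ with $\sHom(E,\xi)$. If $C$ is smooth, this is a vector bundle with determinant $\xi$. In general $E$, viewed as a sheaf on $S$, is locally the cokernel of a skew matrix whose Pfaffian is an equation of $C$. We write $\fN$ for the stack of Pfaffian sheaves and $\pi:N\to B$ for the moduli space of the semistable ones. The map $\pi$ is projective, and for even $d$ the space $N$ is singular in general. Our aim is to compute its intersection cohomology.

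Let $E(X)$ and $\IE(X)$ denote the Hodge--Euler polynomials, in variables $u,v$, of the cohomology and the intersection cohomology of $X$ with compact support, and put $\bL=uv$. The relative Hilbert schemes $\cC^{[n]}$ are moduli spaces of stable pairs on $S$ \cite{PT}. We collect their invariants in the series
\begin{equation}\label{eq:F}
F(t)=\sum_iF_it^i=(1-t)(1-\bL t)\sum_{n\ge0}E(\cC^{[n]})t^n .
\end{equation}
For $j\ge1$ define polynomials with nonnegative integer coefficients by
\begin{equation}\label{eq:m}
m_j(\bL)=\frac1{(1-\bL)(1-\bL^2)}\cdot
\begin{cases}
(1+\bL^j)(1-\bL^{j-1})(1-\bL^{j+1})&\text{if $d$ is even and $j$ is odd},\\
(1-\bL^j)(1-\bL^{2j})&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
Assume that $K_S\cdot H<0$ or that $S$ is a K3 surface. Then
$$\IE(N)=\sum_{i=0}^{g-1}\bL^i\,m_{g-i}(\bL)\,F_i .$$
\end{theorem}

This follows from an isomorphism of Hodge modules on $B$, in which the surface no longer appears. By a \emph{planar curve} we mean an integral projective curve whose singularities have embedding dimension two. The definitions above make sense for any flat projective family $\cC\to B$ of planar curves. Call the family \emph{admissible} if $B$ is smooth and irreducible and the total space of the relative compactified Jacobian is smooth. Every planar curve is a fibre of such a family. Let $\bV$ be the variation of Hodge structure formed by $H^1$ of the smooth fibres. We normalize intersection complexes to lie generically in degree zero, and write $\bL$ also for $\bQ(-1)[-2]$.

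\begin{theorem}\label{thm2}
For an admissible family the stack $\fN$ is smooth, and
$$R\pi_*\IC_N\simeq\bigoplus_{i=0}^{g-1}\IC_B(\wedge^i\bV)[-i]\otimes\bL^i\,m_{g-i}(\bL).$$
In particular, no summand of $R\pi_*\IC_N$ is supported on a proper subvariety of $B$.
\end{theorem}

The proof also describes the moduli space $N_C$ and the stack $\fN_C$ of a single curve.

\begin{theorem}\label{thm3}
Let $C$ be a planar curve of arithmetic genus $g\ge2$, and $\xi$ a line bundle on $C$.
\begin{enumerate}
\item The scheme $N_C$ is a normal irreducible projective variety of dimension $3g-3$, whose general point is a stable vector bundle. For every family of planar curves, $N\to B$ is flat.
\item In the dimension completion of the Grothendieck ring of varieties,
$$[\fN_C]=\bL^{3g-3}\sum_{n\ge0}[C^{[n]}]\,\bL^{-2n}.$$
\end{enumerate}
\end{theorem}

For smooth $C$ the second statement is the Siegel formula for $SL_2$ \cite{HN,BD}. It therefore survives arbitrary planar singularities, with the zeta function defined by Hilbert schemes.

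Manschot and Mozgovoy \cite{MM}, building on \cite{MeR,MR}, identified the intersection cohomology of moduli spaces of sheaves on a surface with Donaldson--Thomas invariants. They assume that $K_S$ has negative degree, which makes the moduli stack smooth, and they raise the question of K3 surfaces, where it is singular. For sheaves without additional structure that question was answered by Davison, Hennecart and Schlegel Mejia \cite{DHS}; see also \cite{DHKSV}. For Pfaffian sheaves the stack stays smooth on a K3 surface, and one formula covers both cases.

The rank one counterpart of Theorem \ref{thm2} is Ng\^o's support theorem \cite{Ngo}, together with its extension to Hilbert schemes by Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS}. Zhao \cite{Zh} has recently treated whole linear systems on del Pezzo surfaces. Ng\^o's argument uses the action of the Jacobian, which has no analogue on $N$. When the curves are spectral curves, the smooth fibres of $\pi$ are the non-abelian Hitchin fibres of Hitchin and Schaposnik \cite{HS}.

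The definition of $N_C$ goes back to Nagaraj and Seshadri \cite{NS}, who proposed it for nodal curves as the limit of the moduli spaces with fixed determinant. The nodal case was studied by Faltings \cite{Fa} and Sun \cite{Su}, and its cohomology in \cite{BDS,DK}. The link between rank two bundles and Pfaffians is classical; see \cite{Be,BK}.

The proof rests on two properties of planar singularities. First, the differential of the Pfaffian at any Pfaffian sheaf has image containing the conductor of the curve. This gives smoothness, in the same way as the determinant does for compactified Jacobians in \cite{FGS}. Second, for a torsion-free sheaf $F$ of rank one, $\Sym^2F$ has the same Euler characteristic as if $F$ were invertible, provided that its torsion is counted. This lets us extend Thaddeus's count of stable pairs \cite{Th} to singular curves. We then pass from the framed moduli space to $N$ by the decomposition theorem, as in \cite{MeR,MR,MM}.

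The method has definite limits. It does not treat reducible or non-reduced curves, and it says nothing about sheaves of positive rank on surfaces with $K_S$ of positive degree. The restriction to rank two is essential for smoothness: in higher rank the local models of \cite{Fa} are already singular for a node.

Section \ref{sec:prelim} constructs $N$ and recalls the rank one theory. Section \ref{sec:main} proves Theorems \ref{thm1} and \ref{thm2}, and Section \ref{sec:fibres} proves Theorem \ref{thm3}. In Section \ref{sec:K3} we evaluate the formula for K3 surfaces.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cC\to B$ is a flat projective family of planar curves of arithmetic genus $g\ge2$ over a complex quasi-projective scheme, and $\xi$ is a line bundle of degree $d$ on the fibres.

\subsection{Planar curves}\label{ss:planar}
A planar curve $C$ is Gorenstein; we write $K_C$ for its dualizing sheaf. For a torsion-free sheaf $F$ put $\deg F=\chi(F)-(1-g)\rk F$ and $F^D=\sHom(F,\xi)$. Then
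$$\sExt^i(F,\xi)=0\quad(i>0),\qquad F^{DD}=F,\qquad\deg F^D=d\rk F-\deg F .$$
The functor $D$ preserves flat families of torsion-free sheaves and commutes with base change \cite{AK}.

The Hilbert scheme $C^{[n]}$ and the compactified Jacobian $\Jb$ are irreducible, of dimensions $n$ and $g$ \cite{AIK}. Dualizing the ideal identifies $C^{[n]}$ with the space of torsion-free sheaves of rank one and degree $n$ with a nonzero section. For $n>2g-2$ it is a $\bP^{n-g}$-bundle over $\Jb$ \cite{AK}.

Let $\fc_p\subset\cO_{C,p}$ be the conductor of the normalization at $p$. It contains the Jacobian ideal, so the Kodaira--Spencer map at $b\in B$ induces a map
\begin{equation}\label{eq:KS}
T_bB\longrightarrow\bigoplus_{p\in C_b}\cO_{C_b,p}/\fc_p .
\end{equation}
If $B$ is smooth and irreducible, the family is admissible if and only if \eqref{eq:KS} is surjective for every $b$. In this case all $\cC^{[n]}$ are smooth, and so is the general curve. See \cite{FGS} and \cite[\S2]{MS}.

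\begin{remark}\label{rem:Hilb}
For $d>2g$, let $\cH$ be the Hilbert scheme of planar curves $C\subset\bP^{d-g}$ of genus $g$, embedded by a complete linear system of degree $d$. The Euler sequence gives $H^1(T_{\bP^{d-g}}|_C)=0$. Hence the normal bundle of $C$ has no $H^1$, and its sections map onto the first order deformations of the singularities. Thus the universal curve over each component of $\cH$ is admissible. Any pair $(\cC,\xi)$ with $d>2g$ is, Zariski locally on $B$, pulled back from $\cH$. The locus $\cH^\circ$ of smooth curves is irreducible, and its monodromy group on $\bV$ is $Sp_{2g}(\bZ)$.
\end{remark}

\subsection{Pfaffian sheaves and semistability}\label{ss:moduli}
A Pfaffian sheaf has degree $d$. Conversely, let $E$ be torsion-free of rank two and degree $d$. A nonzero form $\omega:\wedge^2E\to\xi$ gives an injective map $E\to E^D$, which is an isomorphism because the degrees agree. The ratio of two such forms is a rational function preserving $E$, hence a constant. Thus $\dim\Hom(\wedge^2E,\xi)\le1$.

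We call $E$ semistable if its subsheaves of rank one have degree at most $d/2$. Let $\fM^\sst$ be the stack of semistable sheaves of rank two and degree $d$ on the fibres of $\cC\to B$. It has a good moduli space $M$, which is projective over $B$ \cite{Si}.

The functor $\Hom(\wedge^2E,\xi)$ is represented by $\Spec\Sym\cQ$ for a coherent sheaf $\cQ$ on $\fM^\sst$. By the above, $\cQ$ is locally cyclic, so it is a line bundle on a closed substack $\fM^\sst_\xi$. The stack $\fN^\sst$ of semistable Pfaffian sheaves is the associated $\bG_m$-torsor. Scalar automorphisms of $E$ act on $\cQ$ with nonzero weight, so $\fN^\sst$ and $\fM_\xi^\sst$ have the same good moduli space. This is a closed subscheme $N\subset M$, and its formation commutes with base change \cite{Al}.

Tensoring with a line bundle $A$ replaces $\xi$ by $\xi\otimes A^2$ and does not change $\fN$ or $N$. We may therefore increase $d$ while keeping its parity. From now on we assume
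\begin{equation}\label{eq:d}
d>4g-4,\qquad\text{and we put}\quad h=d+2-2g .
\end{equation}
Every semistable $E$ then has $H^1(E)=0$ and $h^0(E)=h>2$.

\subsection{Grothendieck groups}\label{ss:K}
We use the Grothendieck group of stacks of finite type with affine stabilizers over $B$, in which $\bL$ is the class of the affine line. A morphism that is an equivalence on geometric points gives an equality of classes. Direct image with compact support maps this group to $K_0(\MHM(B))$ with the elements $\bL^n-1$ inverted; see \cite[\S2.5]{MM}. The group $K_0(\MHM(B))$ has the simple Hodge modules as a basis. It is therefore free over $\bZ[\bL^{\pm1}]$ and embeds in its localization.

Let $f:X\to B$ be projective, with $X$ irreducible. By the decomposition theorem \cite{Sa}, $Rf_*\IC_X$ is the sum of its shifted cohomology modules, and the $k$-th of these is semisimple of weight $k$. A simple module can thus occur in only one degree, and there is no cancellation in the class of $Rf_*\IC_X$.

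\subsection{The Macdonald formula}
For an admissible family put $\cK_i=\IC_B(\wedge^i\bV)[-i]$.

\begin{theorem}[\cite{MY,MS}]\label{thm:Mac}
For an admissible family, the direct image of $\bQ$ from the relative compactified Jacobian is $\bigoplus_{i=0}^{2g}\cK_i$. For $f_n:\cC^{[n]}\to B$ one has
$$\sum_{n\ge0}[Rf_{n*}\bQ]\,t^n=\frac{\sum_{i=0}^{2g}[\cK_i]\,t^i}{(1-t)(1-\bL t)} .$$
\end{theorem}

\section{The main result}\label{sec:main}

We first prove that $\fN$ is smooth. We then compute the class of a smooth framed moduli space mapping onto $N$, and deduce Theorem \ref{thm2}.

\subsection{Smoothness}
Let $A$ be a local Artin $\bC$-algebra, $C_A$ a deformation of a planar curve $C$ over $A$, and $p\in C$ a closed point. We can write $\cO_{C_A,p}=R/(f)$, where $R=R_0\otimes A$ and $R_0$ is a local ring of a smooth surface. We trivialize $\xi$ at $p$.

Let $\varphi$ be a skew matrix over $R$ with $\Pf\varphi=f$. Then $\Omega=f\varphi^{-1}$ is a skew matrix over $R$, whose entries are the submaximal Pfaffians up to sign. The module $\coker\varphi$ is flat over $A$ and is killed by $f$. With the form $x^T\Omega y\bmod f$, it is the stalk of a family of Pfaffian sheaves. We need the converse, which is a local form of the structure theorem in \cite{Be}.

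\begin{lemma}\label{lem:local}
The stalk at $p$ of any family $(E,\omega)$ of Pfaffian sheaves on $C_A$ arises in this way.
\end{lemma}

\begin{proof}
The reduction of $E_p$ has depth one over $R_0$. By flatness, $E_p$ has a minimal free resolution $0\to V_1\xrightarrow{\psi}V_0$ over $R$, with $V_0$ and $V_1$ of equal rank. Lift $\omega$ to a skew map $\Omega:V_0\to V_0^*$. Then $\Omega\psi=fa$ for some $a:V_1\to V_0^*$.

The rule $\lambda\mapsto\psi^T\lambda/f$ identifies $\Hom(E_p,R/(f))$ with $\coker\psi^T$. The isomorphism $E_p\to E_p^D$ is then induced by $a^T:V_0\to V_1^*$. By minimality and Nakayama's lemma, $a$ is invertible. The matrix $\varphi=\psi a^{-1}$ has cokernel $E_p$ and satisfies $\Omega\varphi=f$, so it is skew.

At the generic point of the curve, $E$ is free of rank two over $R/(f)$. There $\varphi$ is the sum of an invertible skew matrix and a skew $2\times2$ block whose entry generates $(f)$. Away from the curve, $\varphi$ is invertible. So $\Pf\varphi/f$ is a unit on the punctured spectrum of $R$, and hence a unit of $R$, which has depth two. Rescaling one basis vector of $V_0$ gives $\Pf\varphi=f$.
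\end{proof}

\begin{lemma}\label{lem:cond}
Let $(E,\omega)$ be a Pfaffian sheaf on $C$. The ideal of $\cO_{C,p}$ generated by the values of $\omega$ contains $\fc_p$.
\end{lemma}

\begin{proof}
The normalization $\widetilde\cO$ of $\cO=\cO_{C,p}$ is a principal ideal domain. Let $\widetilde E=\widetilde\cO E_p$, taken inside the generic stalk. The values of $\omega$ on $\widetilde E$ generate an ideal $a\widetilde\cO$. Moving scalars to the first argument, we can write $a=\sum_k\omega(x_k,e_k)$ with $x_k\in\widetilde E$ and $e_k\in E_p$.

Let $c\in\fc_p$. Then $\omega(ca^{-1}x_k,E_p)\subset c\widetilde\cO\subset\cO$. Since $\omega$ is perfect, $ca^{-1}x_k\in E_p$. Finally, $c=\sum_k\omega(ca^{-1}x_k,e_k)$.
\end{proof}

\begin{proposition}\label{prop:smooth}
For an admissible family the stack $\fN$ is smooth.
\end{proposition}

\begin{proof}
Let $A'\to A$ be a small extension of local Artin algebras with kernel $\bC\varepsilon$. Consider an $A$-point of $\fN$ over $b\in B$. As $B$ is smooth, the map $\Spec A\to B$ extends to $\Spec A'$.

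At a singular point $p$ of $C_b$, let $f'_p$ be an equation of the resulting curve over $A'$, and $f_p$ its reduction to $A$. Present $E_p$ by a skew matrix $\varphi_p$ with Pfaffian $f_p$, and lift it to a skew matrix $\varphi_p'$ over $A'$. Then $\Pf\varphi'_p=f'_p+\varepsilon r_p$ for some $r_p\in R_0$.

Changing the map $\Spec A'\to B$ by a tangent vector changes $r_p$ by a representative of its Kodaira--Spencer class. Since \eqref{eq:KS} is surjective, we may assume that $r_p$ maps into $\fc_p$ for all $p$. Next, replacing $\varphi_p'$ by $\varphi'_p+\varepsilon\eta$, with $\eta$ skew, changes $r_p$ by $\frac12\tr(\Omega_0\eta)$. Here $\Omega_0$ is the reduction of $f_p\varphi_p^{-1}$ to $R_0$. These changes fill the ideal generated by the entries of $\Omega_0$. That ideal contains the equation of $C_b$, so by Lemma \ref{lem:cond} it contains $r_p$. Hence we can achieve $\Pf\varphi'_p=f_p'$, which lifts the stalk of $(E,\omega)$ at $p$. At smooth points the stalks are free and lift trivially.

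It remains to glue. Choose a symplectic basis of the generic stalk of $E$, and lift that stalk to a free symplectic module $V'$ over the generic local ring of $C_{A'}$. Since $SL_2$ is smooth, each lifted stalk embeds isometrically in $V'$, compatibly with the given embedding over $A$. For all but finitely many $p$ we can take the span of the basis. These lattices are the stalks of a coherent sheaf, which is the required lift.
\end{proof}

\subsection{Lagrangian extensions}

\begin{lemma}\label{lem:sym}
For a torsion-free sheaf $F$ of rank one on a planar curve,
$$\chi(\Sym^2F)=2\deg F+1-g .$$
\end{lemma}

\begin{proof}
After a twist by a line bundle, $F$ is the ideal of a point of $C^{[n]}$. The formula holds for invertible ideals, and $C^{[n]}$ is connected. It is therefore enough to show that $\Sym^2$ of the universal ideal is flat over $C^{[n]}$.

Locally, embed $C$ in a smooth surface $U$. On $U\times C^{[n]}$ the universal ideal has, locally, a free resolution $0\to V_1\to V_0$. The symmetric square of this resolution is
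$$0\to\wedge^2V_1\to V_1\otimes V_0\to\Sym^2V_0 ,$$
and its cokernel is $\Sym^2$ of the ideal. Restrict the complex to a fibre $U$. Outside the singular points of $C$ the resolution is locally homotopy equivalent to $\cO_U\xrightarrow{f}\cO_U$, and so is its symmetric square. The homology in positive degrees thus has finite length. It vanishes by the acyclicity lemma of Peskine and Szpiro, because the complex has length two and $U$ is a smooth surface. The local criterion of flatness now shows that the cokernel is flat.
\end{proof}

For $F$ as above, let $\fE(F)$ be the stack of Pfaffian sheaves $(E,\omega)$ with a surjection $\rho:E\to F$.

\begin{proposition}\label{prop:ext}
The isomorphism classes of $\fE(F)$ are parametrized by $\Ext^1(\Sym^2F,\xi)$, and every object has automorphism group $\Hom(\Sym^2F,\xi)$. The stack $\fE(F)$ is irreducible of dimension
$$e=2\deg F-d+g-1 .$$
If $F$ varies in a flat family over a $B$-scheme $Y$, the total space of the stacks $\fE(F)$ has class $\bL^e[Y]$.
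\end{proposition}

\begin{proof}
Put $G=F^D$, and use the subscript $K$ for generic stalks. The kernel of $\rho$ is saturated of rank one, so it equals its own orthogonal. Hence $\omega$ identifies it with $G$. A splitting of $\rho$ at the generic point gives $E_K=G_K\oplus F_K$ with
$$\omega\big((a,x),(a',x')\big)=a(x')-a'(x).$$
In these terms $E=\{(a,x):x\in F,\ a\equiv s(x)\bmod G\}$ for a unique homomorphism $s:F\to G_K/G$.

Since $\sExt^1(F,\xi)=0$, we have $G_K/G=\sHom(F,\xi_K/\xi)$. So $s$ is a bilinear form on $F$ with values in $\xi_K/\xi$. The form $\omega$ maps $\wedge^2E$ into $\xi$ exactly when $s$ is symmetric, and it is then perfect by the five lemma. A change of splitting adds to $s$ an element of $\Hom(F_K,G_K)=\Hom(\Sym^2F,\xi_K)$. Thus the groupoid of points of $\fE(F)$ is the one attached to the complex
$$\Hom(\Sym^2F,\xi_K)\longrightarrow\Hom(\Sym^2F,\xi_K/\xi).$$
As $C$ is Gorenstein, $\xi_K\to\xi_K/\xi$ is an injective resolution of $\xi$. This proves the first assertion. Serre duality and Lemma \ref{lem:sym} give
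$$\dim\Ext^1(\Sym^2F,\xi)-\dim\Hom(\Sym^2F,\xi)=\chi(\Sym^2F\otimes K_C\otimes\xi^{-1})=e .$$

Choose a subspace $W\subset\Hom(\Sym^2F,\xi_K/\xi)$ mapping isomorphically onto $\Ext^1(\Sym^2F,\xi)$. The extensions given by $s\in W$ form a flat family. We obtain a morphism $[W/\Hom(\Sym^2F,\xi)]\to\fE(F)$, with the trivial action on $W$, which is an equivalence on geometric points. The same construction works over the function field of any subvariety of $Y$ and spreads out to an open subset of it. Noetherian induction gives the last assertion.
\end{proof}

\subsection{Framed moduli spaces}
For a nonzero section $\sigma$ of $E$, let $n(\sigma)$ be the degree of the saturation of $\cO\sigma\subset E$. The pairs $(E,\sigma)$ with $E$ semistable and $n(\sigma)<d/2$ are the stable pairs for a small positive stability parameter. They have a fine moduli space, projective over $B$ \cite{LP,He}. Let $P$ be its closed subscheme defined by the condition $E\in\fM^\sst_\xi$, and let $p:P\to N$ be the forgetful map.

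Let $\tP\to P$ be the $\bG_m$-torsor of triples $(E,\omega,\sigma)$. It is open in a vector bundle of rank $h$ over $\fN^\sst$, and it maps onto $\fN^\sst$. Indeed, the rank one subsheaves of degree $d/2$ of a semistable $E$ form a family of dimension at most one. Their sections therefore sweep out a set of dimension at most $h/2+1<h$.

\begin{theorem}\label{thm:framed}
For every family of planar curves, the following holds in the Grothendieck group over $B$:
$$(\bL-1)[P]=[\tP]=\sum_{0\le n<d/2}\big(\bL^{d+g-1-2n}-\bL^n\big)[\cC^{[n]}].$$
\end{theorem}

\begin{proof}
Let $\fX_n$ be the stack of all triples $(E,\omega,\sigma)$ with $n(\sigma)=n$, with no condition of semistability. The kernel of $\rho=\omega(\sigma,-):E\to\xi$ is the saturation of $\cO\sigma$. Its image is therefore $I_Z\otimes\xi$ for some $Z\in C^{[n]}$. Conversely, $\rho$ determines $\sigma$. Applying Proposition \ref{prop:ext} to $F=I_Z\otimes\xi$, which has degree $d-n$, we get
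\begin{equation}\label{eq:X}
[\fX_n]=\bL^{d+g-1-2n}[\cC^{[n]}].
\end{equation}

The space $\tP$ is obtained from $\bigsqcup_{n<d/2}\fX_n$ by removing the triples with $E$ unstable. An unstable $E$ has a unique torsion-free quotient $F$ of rank one and degree less than $d/2$. The condition $n(\sigma)<d/2$ holds exactly when the image $\bar\sigma\in H^0(F)$ of $\sigma$ is nonzero. The pairs $(F,\bar\sigma)$ with $\deg F=n$ are parametrized by $\cC^{[n]}$. For a given pair, the choice of $E\in\fE(F)$ contributes $\bL^{2n-d+g-1}$. By \eqref{eq:d} we have $H^1(F^D)=0$, so the lifts of $\bar\sigma$ form an affine space of dimension $d-n+1-g$. The two exponents add up to $n$. Hence the removed locus has class $\sum_{n<d/2}\bL^n[\cC^{[n]}]$.
\end{proof}

\begin{proposition}\label{prop:P}
For an admissible family, $P$ is smooth and irreducible. The map $\tP\to B$ is flat, and its fibres are irreducible normal local complete intersections. In each fibre, the locus where $E$ is not locally free has codimension at least three.
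\end{proposition}

\begin{proof}
Every Pfaffian sheaf lies in some $\fE(F)$. This stack is connected and contains $F^D\oplus F$, and $F$ deforms to a line bundle. Hence every connected component of $\fN$ contains a vector bundle. The vector bundles form an open substack, smooth over $B$ of relative dimension $3g-3$. By Proposition \ref{prop:smooth}, $\fN$ is therefore smooth of pure dimension $\dim B+3g-3$. So $\tP$ is smooth of pure dimension $\dim B+d+g-1$. It maps onto $B$, since $P\to B$ is projective and its general fibre is nonempty.

Fix a fibre $C$. By Proposition \ref{prop:ext}, the part of $\fX_n$ over $C$ has dimension $d+g-1-n$, and it is irreducible for $n=0$. Thus $\tP_C$ has dimension at most $d+g-1$. It follows that $\tP\to B$ is flat, and that $\tP_C$ is an irreducible local complete intersection. In particular $P$ is irreducible.

If $Z$ is a Cartier divisor, then $E$ is an extension of line bundles. So the locus where $E$ is not locally free does not meet $\fX_0$. It meets $\fX_n$ in codimension at least three in $\tP_C$ when $n\ge2$, because Cartier divisors are dense in $C^{[n]}$.

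For $n=1$ only the singular points $Z=\{q\}$ matter. Each of them gives an irreducible stack $\fE(I_q\otimes\xi)$ of dimension $d+g-3$. Let $x,y$ generate the maximal ideal at $q$. Then $\cO_{C,q}^2$, with its standard form and the section $(x,y)$, defines a symmetric form $s$ supported at $q$, as in the proof of Proposition \ref{prop:ext}. The corresponding object of $\fE(I_q\otimes\xi)$ is locally free, so the general one is too. This gives codimension at least three for $n=1$ as well.

Finally, $\tP_C$ is smooth wherever $E$ is locally free, so it is normal by Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Smoothness is Proposition \ref{prop:smooth}. By Theorems \ref{thm:framed} and \ref{thm:Mac}, the class of $R(\pi p)_*\bQ_P$ is a $\bZ[\bL]$-linear combination of the classes $[\cK_i]$. The variety $P$ is smooth and projective over $B$. By \S\ref{ss:K}, every simple summand of $R(\pi p)_*\bQ_P$ is then a summand of some $\cK_i\otimes\bL^k$. Since $p$ is projective and surjective, $\IC_N$ is a summand of $Rp_*\bQ_P$. We conclude:
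\begin{equation}\label{eq:support}
\text{every simple summand of $R\pi_*\IC_N$ is a summand of some $\cK_i\otimes\bL^k$.}
\end{equation}
In particular, $R\pi_*\IC_N$ is determined by its restriction to any dense open subset of $B$.

It remains to find the multiplicities. We may shrink $B$ so that the family is pulled back from $\cH^\circ$. Over smooth curves, $\pi$ is topologically locally trivial by the Narasimhan--Seshadri theorem, so $R\pi_*\IC_N$ commutes with this base change. Hence we may take $B=\cH^\circ$.

There the primitive parts of $\wedge^i\bV$, for $0\le i\le g$, are simple. By \eqref{eq:support}, each variation $\IH^k(N_C)$ is a sum of their Tate twists. The Hodge polynomials of these twists are linearly independent, as one sees from their weights and levels. So it is enough to check the Hodge numbers of $\IH^*(N_C)$ for one smooth curve $C$.

Let $J$ be the Jacobian of $C$, so that $M_C=(N_C\times J)/J[2]$. The action of $J[2]$ on $\IH^*(N_C)$ is the monodromy obtained by moving $\xi$ with $C$ fixed. This monodromy is trivial on $\bV$, hence on $\IH^*(N_C)$ by \eqref{eq:support}. Therefore $\IE(M_C)=\ell(1)\IE(N_C)$, where
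$$\ell(t)=\sum_i\ell_it^i=(1-ut)^g(1-vt)^g .$$
The polynomial $\IE(M_C)$ is computed in \cite{EK} for odd $d$, and in \cite{MR}, refining \cite{Ki}, for even $d$. In rank two these results read
$$\frac{\IE(M_C)}{\ell(1)}=
\begin{cases}
\dfrac{\ell(\bL)-\bL^g\ell(1)}{(1-\bL)(1-\bL^2)},&d\text{ odd},\\[3ex]
\dfrac{\ell(\bL)-\frac12(\bL^{g-1}+\bL^{g+1})\ell(1)}{(1-\bL)(1-\bL^2)}+(-1)^g\dfrac{\bL^{g-1}\ell(-1)}{2(1+\bL)},&d\text{ even}.
\end{cases}$$
Substitute $\ell_{g+j}=\bL^j\ell_{g-j}$. The coefficient of $\ell_g$ vanishes. For $j\ge1$ the coefficient of $\ell_{g-j}$ is
$$\bL^{g-j}\,\frac{1+\bL^{3j}-c\,\bL^{j}(1+\bL^j)}{(1-\bL)(1-\bL^2)},$$
where $c=\bL^{-1}-1+\bL$ if $d$ is even and $j$ is odd, and $c=1$ otherwise. This equals $\bL^{g-j}m_j(\bL)$. Since $\ell_i$ is the Hodge--Euler polynomial of $\wedge^iH^1(C)[-i]$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
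As $H^1(S,\cO_S)=0$, the relative compactified Jacobian is open in a moduli space of stable one-dimensional sheaves $G$ on $S$. If $K_S\cdot H<0$, it is smooth because $\Ext^2(G,G)=\Hom(G,G\otimes K_S)^*=0$. On a K3 surface it is smooth by Mukai's theorem \cite{Mu}. So the family is admissible. By Theorem \ref{thm:Mac}, $F_i$ is the Hodge--Euler polynomial of $H^*_c(B,\cK_i)$. Now apply $H_c^*(B,-)$ to Theorem \ref{thm2}.
\end{proof}

\section{Some properties of the fibres}\label{sec:fibres}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) By Remark \ref{rem:Hilb} we may assume that the family is admissible. The map $\tP\to\fN^\sst$ is smooth and surjective. By Proposition \ref{prop:P}, $\fN^\sst$ is therefore flat over $B$, and its fibres are irreducible and normal, with vector bundles dense in them. Flatness, irreducibility and normality pass to good moduli spaces \cite{Al}. By flatness, $N_C$ has the same dimension $3g-3$ as for a smooth curve. Its strictly semistable points are of the form $F^D\oplus F$, so they form a subset of dimension at most $g<3g-3$.

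(2) Let $d$ tend to infinity with fixed parity, which does not change $\fN_C$. The stack of semistable Pfaffian sheaves with a nonzero section has class $(\bL^h-1)[\fN_C^\sst]$. It consists of $\tP_C$ and, for even $d$, of $\fX_{d/2}$. By \eqref{eq:X}, $\bL^{-h}[\fX_{d/2}]$ tends to zero. So Theorem \ref{thm:framed} gives
$$[\fN^\sst_C]=\lim\bL^{-h}[\tP_C]=\bL^{3g-3}\sum_{n\ge0}[C^{[n]}]\bL^{-2n}-\lim\sum_{n<d/2}\bL^{n-h}[C^{[n]}].$$
Put $k=d-2n$ in the last sum. The term with index $k$ has dimension $2g-2-k$, so we can take the limit term by term. For large $n$ we have $[C^{[n]}]=[\Jb][\bP^{n-g}]$. The limit is therefore
$$\sum_{k>0,\ k\equiv d\ (2)}\frac{[\Jb]}{\bL-1}\,\bL^{g-1-k}.$$
By Proposition \ref{prop:ext}, the term with index $k$ is the class of the unstable Pfaffian sheaves whose destabilizing quotient has degree $(d-k)/2$. Adding these strata to $\fN_C^\sst$ gives the formula.
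\end{proof}

\begin{remark}
For a curve with one node the formula can be checked by hand. Let $\nu:\widetilde C\to C$ be the normalization. A Pfaffian sheaf on $C$ is either a bundle on $\widetilde C$ glued by an element of $SL_2$, or the direct image under $\nu$ of a bundle on $\widetilde C$. Hence $[\fN_C]=(\bL^3-\bL+1)[\fN_{\widetilde C}]$. This agrees with Theorem \ref{thm3}, because the Hilbert zeta functions of $C$ and $\widetilde C$ differ by the factor $1-t+\bL t^2$.
\end{remark}

In odd degree we also obtain the cohomology of each fibre, and a form of Theorem \ref{thm1} that is valid on every surface. Write $\Gr_iH^*(\Jb)$ for the stalk of $\cK_i$ at $C$ in an admissible family. These are the graded pieces of the perverse filtration of \cite{MY,MS}.

\begin{theorem}
Let $d$ be odd. For every planar curve $C$,
$$H^*(N_C)\simeq\bigoplus_{i=0}^{g-1}\Gr_iH^*(\Jb)\otimes\bL^im_{g-i}(\bL).$$
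For every family of planar curves, $E(N)=\sum_{i=0}^{g-1}\bL^im_{g-i}(\bL)F_i$, with $F_i$ defined by \eqref{eq:F}.
\end{theorem}

\begin{proof}
For odd $d$, the stack $\fN^\sst$ is a $\mu_2$-gerbe over $N$. In an admissible family $N$ is therefore smooth, and $\IC_N=\bQ_N$. Taking stalks in Theorem \ref{thm2} gives the first formula.

Theorems \ref{thm2} and \ref{thm:Mac} also express $[R\pi_*\bQ_N]$, over $\cH$, as a $\bZ[\bL]$-linear combination of the classes $[Rf_{n*}\bQ]$. By proper base change, the same relation holds over any scheme mapping to $\cH$. Now stratify $B$ by such schemes and take Hodge--Euler polynomials.
\end{proof}

\section{Explicit results for K3 surfaces}\label{sec:K3}

Let $S$ be a K3 surface whose Picard group is generated by an ample class $H$ with $H^2=2g-2$. All curves in $|H|$ are integral, so we can take $B=|H|\simeq\bP^g$. Let $\xi=\cO$, and write $N_g$ for the resulting projective variety of dimension $4g-3$. It maps injectively to the singular moduli space of semistable sheaves with Mukai vector $2(0,H,1-g)$, which has twice that dimension.

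The series \eqref{eq:F} for these linear systems, which we denote by $F^{(g)}(t)$, were computed by Kawai and Yoshioka \cite{KY}. In our normalization their formula is
\begin{multline}\label{eq:KY}
\sum_{g\ge0}F^{(g)}(t)\,w^g=\prod_{k\ge1}
\frac1{(1-u^2\bL^{k-1}t^kw^k)(1-v^2\bL^{k-1}t^kw^k)(1-\bL^kt^kw^k)^{18}}\\
\times\frac1{(1-\bL^{k-1}t^{k-1}w^k)(1-\bL^kt^{k-1}w^k)(1-\bL^kt^{k+1}w^k)(1-\bL^{k+1}t^{k+1}w^k)} .
\end{multline}
Since $N_g$ is projective, its intersection cohomology is pure. Theorem \ref{thm1} thus determines all its Hodge numbers.

\begin{proposition}
Let $F_i^{(g)}$ be the coefficient of $t^iw^g$ in \eqref{eq:KY}. Then, with $m_j$ given by \eqref{eq:m} for even $d$,
$$\sum_{a,b}h^{a,b}\big(\IH^{a+b}(N_g)\big)u^av^b=\sum_{i=0}^{g-2}\bL^im_{g-i}(\bL)F^{(g)}_i .$$
The intersection cohomology of $N_g$ vanishes in odd degrees.
\end{proposition}

\begin{proof}
For even $d$ we have $m_1=0$. Every monomial of \eqref{eq:KY} has even total degree in $u$ and $v$, so purity excludes odd cohomology.
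\end{proof}

For Betti numbers set $u=v$ and write $[n]=1+\bL+\dots+\bL^{n-1}$. The first coefficients are
\begin{align*}
F_0^{(g)}&=[g+1],\\
F_1^{(g)}&=20\bL[g]+(\bL+\bL^2)[g-1],\\
F_2^{(g)}&=(\bL+\bL^2)[g]+230\bL^2[g-1]+21(\bL^2+\bL^3)[g-2]+(\bL^2+\bL^3+\bL^4)[g-3],
\end{align*}
the last one for $g\ge3$. They give Table \ref{tab}. For $g=2$ the numbers are those of a $\bP^3$-bundle over $\bP^2$. This is consistent with the theorem of Narasimhan and Ramanan \cite{NR} that the smooth fibres of $\pi$ are projective spaces.

\begin{table}[h]
\begin{tabular}{c|c|rrrrrrr|r}
$g$&$\dim N_g$&$b_0$&$b_2$&$b_4$&$b_6$&$b_8$&$b_{10}$&$b_{12}$&total\\\hline
2&5&1&2&3&&&&&12\\
3&9&1&2&24&48&69&&&288\\
4&13&1&2&25&50&328&646&902&3908
\end{tabular}
\medskip
\caption{The numbers $b_n=\dim\IH^n(N_g)$ for $n\le\dim N_g$. The remaining ones follow by Poincar\'e duality.}\label{tab}
\end{table}

\end{document}
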